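\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CaP}{Ca\mathbb{P}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\OB}{OB}

\begin{document}
\title[Left-handed twists and closed spheres]{Non-fillability of left-handed fractional twists via closed holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D35, 53D45, 57R17}
\keywords{Fractional twists, open books, symplectic fillings, symplectic cuts}

\begin{abstract}
Chiang, Ding and van Koert gave four conditions under which an open book with a left-handed fractional twist as monodromy has no semi-positive convex filling.
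We give a short proof of their theorem and remove the semi-positivity assumption.
Three symplectic cuts turn a filling into a closed manifold covered by holomorphic spheres.
Positivity of intersections then settles two of the four cases, and one associativity relation settles the other two.
\end{abstract}

\maketitle

\section{Introduction}
Left-handed twisting in the monodromy of a contact open book tends to destroy fillability.
The basic example is a negative stabilization, which is overtwisted in every dimension by work of Casals, Murphy and Presas, \cite{CMP}.
Chiang, Ding and van Koert, \cite{CDvK}, found a large class of further examples.

Their starting point is a Liouville domain $W$ whose boundary is a prequantization bundle, and an $\ell$-fold cover $\tilde W$ that unwraps the circle fibers.
The right-handed fractional twist $\tau$ of power $\ell$ is a deck transformation away from a collar of $\partial\tilde W$.
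Across the collar it is brought back to the identity by the Reeb flow.
For $\ell=1$ one obtains the fibered Dehn twist of Biran and Giroux.
We shall prove the following.

\begin{theorem}
\label{thm:main}
Let $W^{2n-2}$, $n\geq2$, be a Liouville domain whose boundary $P$ is a prequantization bundle over $(Q,k\omega)$, with $\omega$ integral and primitive and $k\in\Z_{>0}$.
Let $\tau$ be the right-handed fractional twist on an adapted $\ell$-fold cover $\tilde W$.
Then $Y=\OB(\tilde W,\tau^{-1})$ has no convex filling in any of the following cases.
\begin{enumerate}
\item $\ell>1$.
\item $\ell=1$, $k>1$, and $\pi_1(P)\to\pi_1(W)$ is injective.
\item $\ell=1$, and $W$ is the unit codisk bundle of $\HP^m$ or of the Cayley plane $\CaP^2$.
\item $\ell=1$, $n\geq3$, $\pi_1(Q)=0$, $k=1$, $c_1(W)=0$ and $c_1(Q)=c[\omega]$, where $c\leq n-\frac{I+3}{2}$ and $I$ is the largest index of some Morse function on $W$ that is convex near the boundary.
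\end{enumerate}
\end{theorem}

For semi-positive fillings this is the main result of \cite{CDvK}, Theorem~1.2 there.
We deduce all four cases from one statement.
Let $M$ be the closed symplectic manifold obtained from $W$ by collapsing the fibers of $P$.
It contains $Q$ as a symplectic hypersurface.

\begin{theorem}
\label{thm:line}
Suppose that $\OB(\tilde W,\tau^{-1})$ has a convex filling.
Then $\ell=1$, and for some compatible almost complex structure on $M$ preserving $TQ$ there is a holomorphic sphere $u$ in $M$ with $u\cdot Q=1$.
Furthermore, $u$ can be chosen such that
\begin{equation}
\label{eq:cohomology}
H^{2n-2\langle c_1(M),u\rangle}(W;\Q)\neq0.
\end{equation}
\end{theorem}

For instance, if $W$ is a ball, then $Y$ is the standard sphere, $M=\mathbb{CP}^{n-1}$, the sphere $u$ is a line, and \eqref{eq:cohomology} reads $H^0(W;\Q)\neq0$.

Here is the idea.
The symplectization of $Y$ carries three partially defined circle actions.
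Cutting a filling along them gives a closed manifold with a chain of three hypersurfaces $D_0$, $D_1$ and $D_2=Q\times S^2$.
The class $A$ of the $S^2$-factor has exactly one holomorphic representative through a point of $D_2$, so it also has one through a point of $D_0$.
Since $A\cdot D_0=0$, the latter has a component inside $D_0$.
This component contributes at least $\ell$ to $A\cdot D_1=1$, and no component contributes negatively.
Hence $\ell=1$, in which case $D_0=M$ and we have found $u$.

The proof in \cite{CDvK} works with finite energy planes.
It computes the indices of Reeb orbits, proves uniqueness and regularity of a plane in a Morse--Bott setting, transfers both to a non-degenerate contact form, and rules out breaking case by case.
We need no punctured curves, and we use a single almost complex structure, which is not required to be generic.
In exchange, we quote the basic properties of genus zero Gromov--Witten invariants of closed symplectic manifolds.
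These are listed in Section~\ref{sec:GW}; see also Remark~\ref{rem:semipositive}.

Several ingredients come from earlier work.
The coordinates in Lemma~\ref{lemma:model} and the circle action that defines $D_0$ are those of \cite[Section~3]{CDvK}, and the spheres in class $A$ are closed versions of the planes in that paper.
Closing up a filling and sweeping it out by spheres is a method of Eliashberg, Floer and McDuff, and the idea of driving such a sphere into a hypersurface that it should miss goes back to McDuff, \cite{McDuff}.
Caps for open books were used in \cite{Eliashberg,Etnyre,DGZ}.
The closest arguments to ours are those of Massot, Niederkr\"uger and Wendl, \cite{MNW}, and of Bowden, Gironella and Moreno, \cite{BGM}, who cap off circle-invariant domains and then study closed spheres.
More recently, Zhou, \cite[Corollary~6.11]{Zhou}, proved that the contact homology of $Y$ vanishes if $\ell=1$, $Q$ is an ample divisor in a projective manifold $M$, and $H_*(M;\Q)\to H_{*-2}(Q;\Q)$ is not onto.
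We use no result from these papers.

\subsection*{Plan of the paper}
Section~\ref{sec:def} fixes conventions and states the results that we quote.
The closed manifold is built in Section~\ref{sec:cut}, and its holomorphic spheres are described in Section~\ref{sec:spheres}.
Both theorems are proved in Section~\ref{sec:proof}.

\section{Definitions and setup}
\label{sec:def}
We take $S^1=\R/\Z$.
A {\bf prequantization bundle} over $(Q,k\omega)$ is a principal circle bundle with a connection form whose differential is the pullback of $k\omega$.
With this convention the normal bundle of $Q$ in $M$ has Chern class $k[\omega]$.
(Reversing the sign of $\omega$ also reverses $c_1(Q)$, so $c$ does not depend on the sign convention.)
A {\bf convex filling}, or strong filling, of $Y$ is a compact connected symplectic manifold with boundary $Y$ that has, near $Y$, an outward pointing Liouville field inducing a positive contact form.

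\subsection{Fractional twists and their open books}
An {\bf adapted cover} is a cyclic $\ell$-fold cover $\tilde W\to W$ whose boundary $(\tilde P,\theta)$ is again a prequantization bundle over $Q$, such that a generator $\zeta$ of the deck group acts on $\tilde P$ as $1/\ell\in S^1$.
Write $R$ for the Reeb field of $\theta$, which generates the circle action.
After lengthening the collar and rescaling, the lifted Liouville form $\lambda$ equals $s\theta$ on a collar $[1,2]\times\tilde P$, with the boundary at $s=2$.

Fix a small $\epsilon>0$ and a non-increasing smooth function $f$ on $[1,2]$ with $f=1/\ell$ for $s\leq1+\epsilon$ and $f=0$ near $2$.
The {\bf right-handed fractional twist} is given by $\tau(s,p)=(s,f(s)\cdot p)$ on the collar and by $\tau=\zeta$ elsewhere.
We have $\tau^*\lambda=\lambda-dU$, where
$$
U(s)=1-\int_1^s\sigma f'(\sigma)\,d\sigma\geq1
$$
on the collar and $U=1$ elsewhere.

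The contact open book $(Y,\alpha)=\OB(\tilde W,\tau^{-1})$ consists of two pieces.
The first is the mapping torus
$$
\tilde W\times\R\,/\,(w,t)\sim(\tau(w),t+U(w)),\qquad\alpha=\lambda+dt,
$$
whose Reeb flow has return map $\tau^{-1}$.
The second is glued to its boundary.
It is $\tilde P\times D^2$ with $\alpha=h_1(r)\theta+h_2(r)d\phi$, where $\phi\in\R/\Z$ and
\begin{equation}
\label{eq:binding}
h_1>0,\qquad (h_2/h_1)'>0\text{ for }r>0,\qquad h_2=r^2\text{ near }r=0.
\end{equation}
By Gray stability the choices made here do not affect the contact manifold.

\subsection{Holomorphic spheres}
\label{sec:GW}
Let $(X^{2n},\Omega)$ be a closed connected symplectic manifold with a compatible almost complex structure $J$.
We use {\bf positivity of intersections}: a $J$-holomorphic sphere that is not contained in a closed almost complex hypersurface meets it in finitely many points, each with positive multiplicity, \cite[Proposition~7.1]{CM}.

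For $B\in H_2(X;\Z)$, the genus zero three-point Gromov--Witten invariant $\langle a,b,e\rangle_B$ is a symmetric trilinear form on $H_{even}(X;\Q)$ which does not depend on $J$.
Define $(a*b)_B$ by $(a*b)_B\cdot e=\langle a,b,e\rangle_B$ for all $e$.
By a {\bf $B$-curve} we mean a genus zero stable $J$-holomorphic map in class $B$.
The following holds for every $J$ and every $h\in H_{2n-2}(X;\Q)$.
\begin{itemize}
\item[(G1)] If $\langle a,b,e\rangle_B\neq0$, then every cycle representing $a$ is met by some $B$-curve.
\item[(G2)] Suppose that exactly one $B$-curve passes through some point, that this curve is an embedded sphere, and that its linearized Cauchy--Riemann operator is onto when restricted to sections vanishing at that point.
Then $\langle\pt,h,h\rangle_B=\pm(B\cdot h)^2$.
\item[(G3)] The class $(a*b)_B$ has degree $\deg a+\deg b-2n+2\langle c_1(X),B\rangle$, and $(a*b)_0$ is the intersection product $a\cap b$.
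If $B\neq0$ and $B\cdot h=0$, then $\langle a,b,h\rangle_B=0$.
\item[(G4)] For every $A$, the finite sum $\sum_{B+C=A}\langle(a*b)_B,e,e'\rangle_C$ is symmetric in $a,b,e,e'$.
\end{itemize}
In this generality the invariants are due to Fukaya--Ono and Li--Tian, \cite{FO,LT}.
For definiteness we use the construction in \cite[Theorem~1.1]{HS}.
Properties (G1) and (G2) express that the virtual class is carried by the moduli space and is the fundamental class on its regular part.
Properties (G3) and (G4) are instances of the Kontsevich--Manin axioms, \cite[Theorem~1.2]{Hirschi}; the last one is the associativity of the quantum product.

\section{Circle actions and a compactification of the filling}
\label{sec:cut}
\subsection{Two charts for the symplectization}
Equip $\R_{>0}\times Y$ with the Liouville form $\Lambda=\rho\alpha$, where $\rho\in\R_{>0}$.
Let $\tilde W_\epsilon\subset\tilde W$ be the complement of $\{s\geq1+\epsilon\}$.
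The part of the symplectization that lies over the mapping torus of $\tilde W_\epsilon$ is
$$
\mathcal U=\R_{>0}\times\bigl(\tilde W_\epsilon\times\R\,/\,(w,t)\sim(\zeta w,t+1)\bigr),\qquad\Lambda=\rho(\lambda+dt).
$$
For $z\in\C$ write $z=|z|e^{2\pi i\phi}$ and $y=\pi|z|^2$.

\begin{lemma}
\label{lemma:model}
The symplectization is the union of $\mathcal U$ and an open set
$$
\mathcal V=\{(p,x,z)\in\tilde P\times\R_{>0}\times\C~|~y<(1+1/\ell)x\},\qquad\Lambda=x\theta+y\,d\phi.
$$
The overlap is given by $1<s<1+\epsilon$, and there we have
\begin{equation}
\label{eq:overlap}
x=\rho s,\qquad y=\rho(1+s/\ell),\qquad d\phi=dt.
\end{equation}
\end{lemma}

\begin{proof}
Parametrize the mapping torus of the collar by
$$
(s,p,\phi)\longmapsto[s,(\phi f(s))\cdot p,\phi\,U(s)],\qquad\phi\in\R/\Z.
$$
As $U'=-sf'$, the form $\alpha$ pulls back to $s\theta+(sf+U)d\phi$.
The ratio $(sf+U)/s$ has derivative $-U/s^2<0$ and equals $1+1/\ell$ at $s=1$.
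We can therefore absorb the region $s>1$ into $\tilde P\times D^2$, with $r$ increasing as $s$ decreases.
Then \eqref{eq:binding} still holds, and $h_2/h_1$ has range $[0,1+1/\ell)$.
Now take $x=\rho h_1$ and $z=\sqrt{\rho h_2/\pi}\,e^{2\pi i\phi}$ as coordinates.
\end{proof}

By \eqref{eq:overlap}, the function $H_0$ given by $\ell\rho$ on $\mathcal U$ and by $\ell y-x$ on $\mathcal V$ is well-defined.
Its Hamiltonian vector field is $\ell\partial_t$ on $\mathcal U$ and $\ell\partial_\phi-R$ on $\mathcal V$.
This generates a free circle action, because $\Z_\ell$ acts freely on $\tilde W$ and $S^1$ acts freely on $\tilde P$.
On $\mathcal V$ we have two more circle actions, generated by $H_1=y$ and $H_2=x$.
We shall cut at the following levels.
$$
\begin{array}{c|c|c|c}
i&H_i\text{ on }\mathcal V&\text{vector field}&\text{level }\kappa_i\\ \hline
0&\ell y-x&\ell\partial_\phi-R&\ell\\
1&y&\partial_\phi&3\\
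2&x&R&3\ell
\end{array}
$$

\subsection{Three symplectic cuts}
Let $\mu$ be the maximum of those $H_i/\kappa_i$ that are defined at a given point.
On the overlap $\mu=H_0/\kappa_0$, and the other two functions are strictly smaller.
So $\mu$ is continuous.
It is also positive and homogeneous of degree one in $\rho$.

Now suppose that $F$ is a convex filling of $Y$, and complete it by attaching an end of the symplectization.
After scaling down the symplectic form of $F$, we have $\mu<1$ on $\partial F$.
Removing $\{\mu>1\}$ leaves a compact manifold with corners, with three faces $\{H_i=\kappa_i\}$.
The $i$-th circle action preserves the $i$-th face and is free on it.
Faces $0$ and $2$ are disjoint, and they meet face $1$ at $(x,y)=(2\ell,3)$ and $(3\ell,3)$, respectively.
Each corner is a copy of $\tilde P\times S^1$.
The two circles act on it as a free $2$-torus, since $(\ell\partial_\phi-R,\partial_\phi)$ and $(\partial_\phi,R)$ are bases of $\Z R\oplus\Z\partial_\phi$.

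Collapse the orbits of the $i$-th action on the $i$-th face.
By Lerman's symplectic cutting, \cite{Lerman}, the result is a closed symplectic manifold $(X^{2n},\Omega)$ in which the faces become symplectic hypersurfaces $D_0,D_1,D_2$.
We read off the following properties.
\begin{itemize}
\item $D_0\cap D_2=\emptyset$, and $D_1$ meets each of $D_0$ and $D_2$ in a copy of $Q$.
These intersections are symplectically orthogonal, as the normal bundles are distinct weight spaces of the torus action.
\item $D_2=Q\times S^2$ with a product symplectic form.
Here $S^2$ is the disk $\{y\leq3\}$ with its boundary collapsed to a point $\infty$.
It has area $3$, and $D_1\cap D_2=Q\times\{\infty\}$.
\item If $\ell=1$, then $(D_0,D_0\cap D_1)=(M,Q)$.
Indeed, the subset of face $0$ given by $t=0$ in $\mathcal U$ and by $\phi=0$ in $\mathcal V$ meets every orbit once.
With the form $\Lambda$ it is a copy of $(W,\lambda)$, with collar coordinate $x\in[1,2]$, and the next cut collapses the fibers of its boundary.
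\end{itemize}
Put
$$
E=D_0\cup D_1,\qquad\Phi=\ell[D_0]+[D_1].
$$
The next lemma says that $\Phi$ behaves like a singular fiber of a fibration over a surface.

\begin{lemma}
\label{lemma:stokes}
Let $u$ be a map from a closed oriented surface to $E\cup D_2$. Then
\begin{equation}
\label{eq:area}
\Omega(u)=\ell\,u\cdot D_0+3\,u\cdot D_1+3\ell\,u\cdot D_2.
\end{equation}
If $u$ lies in $E$, then $u\cdot\Phi=0$.
In particular, $\Phi\cap[D_0]=\Phi\cap\Phi=0$ in rational homology.
\end{lemma}

\begin{proof}
Perturb $u$ so that it meets the $D_i$ only along finitely many small normal disks, away from the $D_i\cap D_j$, and remove these disks.
The $i$-th circle action rotates the normal bundle of $D_i$ clockwise, because $H_i$ is maximal along $D_i$.
So as the disks shrink, the boundary circle left by an intersection with $D_i$ of sign $\pm$ converges to $\pm$ an orbit in the $i$-th face.
The integral of $\Lambda$ over such an orbit is $\kappa_i$, and Stokes' theorem gives \eqref{eq:area}.

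If $u$ lies in $E$, then the perturbed surface avoids $\{z=0\}$.
We can then apply Stokes' theorem to the closed form that equals $dt$ on $\mathcal U$ and $d\phi$ on $\mathcal V$.
Its periods on the three kinds of orbits are $\ell$, $1$ and $0$, so $u\cdot\Phi=0$.
Thus the Poincar\'e dual of $\Phi$ vanishes rationally on $D_0$ and on $D_1$, which gives the last claim.
\end{proof}

Combining the two formulas, we find
\begin{equation}
\label{eq:areaE}
\Omega(u)=2\,u\cdot D_1=-2\ell\,u\cdot D_0\qquad\text{if $u$ lies in $E$ and }u\cdot D_2=0.
\end{equation}

\section{Holomorphic spheres in the compactification}
\label{sec:spheres}
Fix a compatible almost complex structure $J$ on $X$ that preserves each $TD_i$ and is a product on $D_2=Q\times S^2$.
Such a $J$ exists by orthogonality: choose it on $TD_2$, then on the remaining summands of $TX$ along the two copies of $Q$, then on the tangent and normal bundles of the $D_i$, and extend.

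Fix $q\in Q$ and let $A=[\{q\}\times S^2]$.
Using \eqref{eq:area} for the third number, we have
$$
A\cdot D_0=0,\qquad A\cdot D_1=1,\qquad A\cdot D_2=0,\qquad A\cdot\Phi=1.
$$

\begin{lemma}
\label{lemma:breaking}
Let $u_1,\ldots,u_r$ be non-constant $J$-holomorphic spheres whose classes add up to $A$.
Their union need not be connected.
\begin{enumerate}
\item Each $u_j$ is disjoint from $D_2$ or covers a sphere $\{q'\}\times S^2$.
\item We have $u_j\cdot\Phi\geq0$, with equality only if $u_j$ lies in $E$ or is disjoint from $E$.
\item Suppose that $u_1$ lies in $E$.
Then $\ell=1$, $u_1\cdot D_1=1$, $u_1\cdot D_0=-1$, and $u_1$ lies in $D_0$.
No other $u_j$ lies in $E$ or meets $D_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u_j$ lies in $D_2$, then $u_j\cdot D_0=0$ and $3\,u_j\cdot D_1$ is the area of its projection to $S^2$.
By \eqref{eq:area}, $3\ell\,u_j\cdot D_2$ is then the area of its projection to $Q$, which is holomorphic.
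Together with positivity of intersections, this shows that $u_j\cdot D_2\geq0$ for all $j$.
These numbers add up to $0$, so they all vanish, and (1) follows.

Part (2) follows from Lemma~\ref{lemma:stokes} if $u_j$ lies in $E$, and from positivity of intersections otherwise.

If $u_j$ lies in $E$, then \eqref{eq:areaE} shows that $u_j\cdot D_1=-\ell\,u_j\cdot D_0$ is a positive multiple of $\ell$.
Otherwise $u_j\cdot D_1\geq0$, with equality only if $u_j$ misses $D_1$.
Since these numbers add up to $1$, we obtain (3); note that $u_1\cdot D_0<0$ forces $u_1$ into $D_0$.
\end{proof}

\begin{lemma}
\label{lemma:count}
We have $\langle\pt,\Phi,\Phi\rangle_A=\pm1$.
\end{lemma}

\begin{proof}
Consider an $A$-curve through a point of $\{q\}\times S^2$.
It is connected, so by Lemma~\ref{lemma:breaking}(1) all its non-constant components cover $\{q\}\times S^2$.
Its area is $3$, so it is this embedded sphere.

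The linearized Cauchy--Riemann operator preserves the sections of $TD_2=T_qQ\oplus TS^2$ along the sphere.
On these it is the standard $\bar\partial$-operator, which is onto even when restricted to sections vanishing at a point.
The quotient is a real linear Cauchy--Riemann operator on a line bundle of degree $A\cdot D_2=0$.
On sections vanishing at a point it has index $0$.
It is also injective there, because all zeros of a non-trivial solution count positively; see \cite[Appendix~C]{MS}.
Hence it is onto, and (G2) applies.
\end{proof}

\section{Proof of the main theorem and discussion}
\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:line}]
By Lemma~\ref{lemma:count} and (G1), some $A$-curve passes through a point of $D_0$.
As $A\cdot D_0=0$, positivity of intersections forces one of its non-constant components into $D_0$.
Lemma~\ref{lemma:breaking}(3) shows that $\ell=1$ and that this component is a sphere in $D_0=M$ whose intersection number with $Q$ is $1$.
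This proves the first assertion.

For the second, choose $\beta\in H_2(D_0)$ with $\Omega(\beta)\neq0$.
By Lemma~\ref{lemma:stokes} and \eqref{eq:areaE}, we have $\beta\cdot\Phi=0$ and $\beta\cdot D_0\neq0$.
Property (G4) gives
\begin{equation}
\label{eq:wdvv}
\sum_{B+C=A}\langle(D_0*\beta)_B,\Phi,\Phi\rangle_C
=\sum_{B+C=A}\langle(D_0*\Phi)_B,\beta,\Phi\rangle_C.
\end{equation}
If a term with $B,C\neq0$ on either side is non-zero, then a $B$-curve and a $C$-curve exist by (G1).
Applying Lemma~\ref{lemma:breaking}(2) to their components, we get
\begin{equation}
\label{eq:01}
\{B\cdot\Phi,\,C\cdot\Phi\}=\{0,1\}.
\end{equation}

On the right of \eqref{eq:wdvv}, the terms with $B,C\neq0$ vanish by \eqref{eq:01} and (G3).
The two remaining terms vanish because $[D_0]\cap\Phi=0$ and $\beta\cdot\Phi=0$.
On the left, the term with $C=0$ vanishes because $\Phi\cap\Phi=0$, whereas the term with $B=0$ equals $\pm\beta\cdot D_0\neq0$ by Lemma~\ref{lemma:count}.
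Hence there is a decomposition $A=B+C$ with $B,C\neq0$ such that
\begin{equation}
\label{eq:S}
\langle S,\Phi,\Phi\rangle_C\neq0,\qquad\text{where }S=(D_0*\beta)_B.
\end{equation}
By (G3) we have $C\cdot\Phi\neq0$, so $B\cdot\Phi=0$.

Since $S\neq0$, some $B$-curve meets $D_0$ by (G1).
Apply Lemma~\ref{lemma:breaking} to any such curve together with any $C$-curve.
By part~(2) and connectedness, the $B$-curve lies in $E$.
By part~(3), it is a single sphere $u$ in $D_0$ with $u\cdot D_1=1$ and $B\cdot D_0=-1$, and the $C$-curve misses $D_1$.
As $B\cdot D_0\neq0$, every $B$-curve meets $D_0$.
We conclude that \emph{all $B$-curves lie in $D_0$ and all $C$-curves miss $D_1$}.

The first of these facts and (G1) show that $S\cdot e=\langle e,D_0,\beta\rangle_B=0$ for every cycle $e$ in $X-D_0$.
By Poincar\'e--Lefschetz duality, $S$ is therefore represented by a rational cycle in $D_0=M$.
The second fact, (G1) and \eqref{eq:S} show that $S$ is not represented by a cycle in $D_0\cap D_1=Q$.
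Hence $H_j(M,Q;\Q)\neq0$ for
$$
j=\deg S=2\langle c_1(X),B\rangle=2\langle c_1(M),u\rangle+2\,B\cdot D_0=2\langle c_1(M),u\rangle-2.
$$
Since $H_j(M,Q)\cong H_j(W,P)\cong H^{2n-2-j}(W)$, this is \eqref{eq:cohomology}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Y$ has a convex filling.
Theorem~\ref{thm:line} rules out case~(1) and provides a sphere $u$ in $M$ with $u\cdot Q=1$.

In case~(2), the sphere $u$ cannot lie in $Q$, for then $u\cdot Q=k\,\omega(u)$ would be divisible by $k$.
So $u$ meets $Q$ in one point, with multiplicity one.
Removing a small disk around that point shows that a fiber of $P$ is contractible in $W$, and hence in $P$.
A disk in $P$ bounded by the fiber projects to a sphere $v$ in $Q$, and $k\,\omega(v)=1$ by Stokes' theorem.
This contradicts $k>1$.

For the other cases, suppose that $n\geq3$, $k=1$, $c_1(W)=0$ and $c_1(Q)=c[\omega]$, with $Q$ connected.
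Since $c_1(M)$ vanishes on $M-Q$, it is a multiple of the Poincar\'e dual of $Q$.
Restricting to $Q$ shows that the factor is $c+1$.
So $\langle c_1(M),u\rangle=c+1$, and \eqref{eq:cohomology} becomes
\begin{equation}
\label{eq:final}
H^{2n-2-2c}(W;\Q)\neq0.
\end{equation}
In case~(4) we have $2n-2-2c\geq I+1$, while $W$ has the homotopy type of a cell complex of dimension $I$.
This contradicts \eqref{eq:final}.

In case~(3), let $L$ be $\HP^m$ or $\CaP^2$.
Then $c_1(W)=0$, and $P$ is $2$-connected.
By the Gysin sequence, $k=1$ and $[\omega]$ generates $H^2(Q;\Z)$, so \eqref{eq:final} applies.
We recall how to find $c$.
A disk in $P$ bounded by a fiber projects to a sphere of $\omega$-area $1$, so $2c$ is the Maslov index of the linearized Reeb flow along the fiber.
Measured against the vertical Lagrangian distribution, this index is the number of conjugate points in one full period of a geodesic.
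There is one at half the period, of multiplicity $3$ for $\HP^m$ and $7$ for $\CaP^2$, and one at the end, of multiplicity $\dim L-1$.
Thus $c=2m+1$ and $c=11$, respectively, and the degree in \eqref{eq:final} is $4m-2$ and $10$, respectively.
But $L$ has cohomology only in degrees divisible by $4$.
\end{proof}

\begin{remark}
\label{rem:semipositive}
Cases (1) and (2) use only (G1) and (G2).
We also point out where semi-positivity would enter, although the proof does not depend on this.
By Lemma~\ref{lemma:breaking} and its proof, all spheres in a holomorphic decomposition of $A$ meet both $D_1$ and $\Phi$ non-negatively, and those that touch $E\cup D_2$ meet one of the two positively.
The latter spheres are therefore simple and occur only once.
So multiple covers are confined to $X-(E\cup D_2)$, which retracts onto $F$, and by Gromov compactness this persists for nearby almost complex structures.
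If $F$ is semi-positive, then for a generic nearby structure the decompositions of $A$ contain no multiple covers of negative Chern number.
It is these covers that make virtual techniques necessary in general, compare \cite[Chapter~6]{MS}.
\end{remark}

\begin{thebibliography}{CDvK}

\bibitem[BGM]{BGM}
J.~Bowden, F.~Gironella and A.~Moreno, \emph{Bourgeois contact structures: tightness, fillability and applications}, Invent. Math. \textbf{230} (2022), 713--765.

\bibitem[CMP]{CMP}
R.~Casals, E.~Murphy and F.~Presas, \emph{Geometric criteria for overtwistedness}, J. Amer. Math. Soc. \textbf{32} (2019), 563--604.

\bibitem[CDvK]{CDvK}
R.~Chiang, F.~Ding and O.~van Koert, \emph{Non-fillable invariant contact structures on principal circle bundles and left-handed twists}, Internat. J. Math. \textbf{27} (2016); arXiv:1312.3526.

\bibitem[CM]{CM}
K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. \textbf{5} (2007), 281--356.

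\bibitem[DGZ]{DGZ}
M.~D\"orner, H.~Geiges and K.~Zehmisch, \emph{Open books and the Weinstein conjecture}, Q. J. Math. \textbf{65} (2014), 869--885.

\bibitem[El]{Eliashberg}
Y.~Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004), 277--293.

\bibitem[Et]{Etnyre}
J.~Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. (2004), 4255--4267.

\bibitem[FO]{FO}
K.~Fukaya and K.~Ono, \emph{Arnold conjecture and Gromov--Witten invariant}, Topology \textbf{38} (1999), 933--1048.

\bibitem[Hi]{Hirschi}
A.~Hirschi, \emph{Properties of Gromov--Witten invariants defined via global Kuranishi charts}, Ann. H. Lebesgue \textbf{8} (2025), 811--871; arXiv:2312.03625.

\bibitem[HS]{HS}
A.~Hirschi and M.~Swaminathan, \emph{Global Kuranishi charts and a product formula in symplectic Gromov--Witten theory}, Selecta Math. (N.S.) \textbf{30} (2024); arXiv:2212.11797.

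\bibitem[Le]{Lerman}
E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem[LT]{LT}
J.~Li and G.~Tian, \emph{Virtual moduli cycles and Gromov--Witten invariants of general symplectic manifolds}, Topics in symplectic $4$-manifolds, Int. Press, 1998, 47--83.

\bibitem[MNW]{MNW}
P.~Massot, K.~Niederkr\"uger and C.~Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. \textbf{192} (2013), 287--373.

\bibitem[Mc]{McDuff}
D.~McDuff, \emph{Symplectic manifolds with contact type boundaries}, Invent. Math. \textbf{103} (1991), 651--671.

\bibitem[MS]{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem[Zh]{Zhou}
Z.~Zhou, \emph{Algebraic planar torsion in contact manifolds}, arXiv:2603.06031.

\end{thebibliography}
\end{document}
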